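\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gep}{\varepsilon}
\newcommand{\pp}{\mathtt p}
\newcommand{\Dirac}{\boldsymbol{\delta}}
\newcommand{\nn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
 \vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title[Disorder-induced traveling waves: a short proof]
{A short proof of disorder-induced traveling waves in the stochastic Kuramoto model}
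\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns $N$ noisy Kuramoto rotators whose quenched frequencies follow a symmetric law with finite support. For supercritical coupling and weak disorder, Lu\c{c}on and Poquet proved that the empirical measure travels along the circle of synchronized profiles on the time scale $\sqrt N$, at a speed which is linear in the fluctuations of the disorder. We give a short proof of their theorem, including the expansion of the speed for small disorder. In a suitable moving frame the linearized operator is invertible. Its inverse provides both a Lyapunov norm to which It\^o's formula applies and an exact equation for the phase, so that a second moment estimate is enough. The linear stability that we need is proved directly. No semigroup, time discretization or projection on the manifold is used. The argument covers all times $o(N)$ when the rescaled fluctuations of the disorder are bounded.
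\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mean-field rotators on long time scales}
A large mean-field system follows its Fokker--Planck equation on bounded time intervals. If this equation has a stable circle of equilibria, no force holds the system at a given point of the circle, and small finite-size effects add up over time. For identical plane rotators they produce a Brownian motion of the phase at times of order $N$ \cite{BGPo,Dahms}. With random frequencies a faster motion occurs. A finite sample from a symmetric law is not exactly symmetric, and its imbalance makes the synchronized population rotate at a speed of order $N^{-1/2}$. This was seen in simulations by Balmforth and Sassi \cite{BS} and proved by Lu\c{c}on and Poquet \cite{LP}. Our purpose is to give a simpler proof of the main theorem of \cite{LP}, restated below as Theorem~\ref{th:main}.

\subsection{The Kuramoto model with symmetric disorder}
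Fix frequencies $\omega^{i}=-\omega^{-i}$ and probabilities $\lambda^i=\lambda^{-i}>0$ with $\sum_i\lambda^i=1$. The index $i$ runs over $I=\{-d,\ldots,d\}$, from which $0$ is removed if the frequency $0$ does not occur. Consider a fixed sequence with values in $\{\omega^i:i\in I\}$, called the disorder, and let $N^i$ be the number of occurrences of $\omega^i$ among its first $N$ terms. The phases $\varphi^i_j\in\bbT:=\bbR/2\pi\bbZ$ evolve according to
\begin{equation}\label{eq:sde}
 \dd\varphi^i_j=\delta\omega^i\dd t+\frac1N\sum_{k\in I}\sum_{l=1}^{N^k}J(\varphi^i_j-\varphi^k_l)\dd t+\dd B^i_j,
 \qquad i\in I,\quad 1\le j\le N^i,
\end{equation}
where $J:=-K\sin$, $K>1$, $\delta\ge0$, and the $B^i_j$ are independent standard Brownian motions, independent of the initial condition. The empirical measure $\mu_{N,t}$ and the fluctuation $\xi_N$ of the disorder are the vectors with components
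\[
 \mu^i_{N,t}:=\frac1{N^i}\sum_{j=1}^{N^i}\Dirac_{\varphi^i_j(t)},
 \qquad \xi_N^i:=N^{1/2}\Big(\frac{N^i}{N}-\lambda^i\Big).
\]

We write $\cP$ for the set of vectors $(m^i)_{i\in I}$ of probability measures on $\bbT$. Products and derivatives of vectors are taken componentwise, and a prime stands for $\partial_\theta$. A scalar function is identified with the vector all of whose components are equal to it. We set $\omega:=(\omega^i)_{i\in I}$ and, for $a\in\bbR^I$ and $\alpha\in\bbR$,
\[
 |a|:=\sum_k|a^k|,\quad J_au:=\sum_ka^kJ*u^k,\quad
 \langle u,v\rangle:=\sum_k\lambda^k\int_\bbT u^kv^k,\quad R_\alpha u:=u(\cdot-\alpha).
\]

\subsection{The mean-field equation}
The Fokker--Planck equation associated with \eqref{eq:sde} is
\begin{equation}\label{eq:FP}
 \partial_tp_t=\tfrac12p_t''-\big(p_t(\delta\omega+J_\lambda p_t)\big)'.
\end{equation}
For each $p_0\in\cP$ it has a weak solution $(p_t)_{t\ge0}$ which is weakly continuous with values in $\cP$. Indeed, for a bounded Lipschitz kernel $\beta$ and any initial law, the equation $\dd X_t=\int\beta(X_t,y)\,\mathrm{Law}(X_t)(\mathrm dy)\dd t+\dd B_t$ in $\bbR^I$ has a unique solution \cite[Theorem~I.1.1]{Sz}. One takes $\beta^i(x,y)=\delta\omega^i+\sum_k\lambda^kJ(x^i-y^k)$ and lets $p^i_t$ be the law of $X_t^i$ modulo $2\pi$.

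\subsection{Stationary solutions}\label{sec:stat}
The diffusion $\dd X=(a-\frac x2\sin X)\dd t+\dd B$ on $\bbT$ has the invariant probability density
\[
 G_{x,a}(\theta)\propto\int_0^{2\pi}e^{x\cos\theta-x\cos(\theta+s)-2as}\dd s,
\]
which is smooth in $(x,a,\theta)$ and satisfies $G_{x,-a}(-\theta)=G_{x,a}(\theta)$. Suppose that
\begin{equation}\label{eq:fixed}
 r=\Psi_\delta(2Kr),\qquad\text{where}\quad
 \Psi_\delta(x):=\sum_k\lambda^k\int_\bbT G_{x,\delta\omega^k}(\theta)\cos\theta\dd\theta .
\end{equation}
Then the vector $q^i:=G_{2Kr,\delta\omega^i}$ satisfies $J_\lambda q=-Kr\sin$ by symmetry, so it is stationary \cite{Sak}:
\begin{equation}\label{eq:stat}
 \tfrac12q''-\big(q(\delta\omega+J_\lambda q)\big)'=0.
\end{equation}
For $K>1$ and $\delta$ small enough, \eqref{eq:fixed} has exactly one positive solution $r_\delta$ \cite[Lemma~2.3]{GLP}. We use this fact only to specify the profile under study. From now on $q$ is the profile with $r=r_\delta$, and
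\[
 q_\alpha:=R_\alpha q,\qquad M:=\{q_\alpha:\alpha\in\bbT\}.
\]

\section{Main results and strategy of proof}

\subsection{The result}
\subsubsection{Sobolev norms}
For a vector $u$ of distributions on $\bbT$ and $s\in\bbR$, let
\[
 \|u\|_s^2:=\sum_i\lambda^i\sum_{n\in\bbZ}(1+n^2)^s|\hat u^i(n)|^2 .
\]
We denote by $H^s$ the space of real vectors with $\|u\|_s<\infty$ \emph{all of whose components have zero mass}. On $H^{-1}$, which contains $\cP-\cP$, the norm $\|\cdot\|_{-1}$ is equivalent to the norm $\|\cdot\|_{-1,d}$ of \cite{LP}. Rotations are isometries for each $\|\cdot\|_s$, and multiplication by a smooth function is bounded. The set $\cP$ is bounded for $\|\cdot\|_s$ when $s<-1/2$. Hence, for $m,\bar m\in\cP$, H\"older's inequality and the bound $|e^{\mathrm in\alpha}-1|\le|n\alpha|$ give
\begin{gather}
 \|m-\bar m\|_{-1}\le\|m-\bar m\|_{-3/4}^{8/9}\|m-\bar m\|_{-3}^{1/9}\le C\|m-\bar m\|_{-3}^{1/9},\label{eq:interp}\\
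 \|R_\alpha m-m\|_{-3}\le|\alpha|\,\|m\|_{-2}\le C|\alpha|.\label{eq:rot}
\end{gather}

\subsubsection{Main result}
As in \cite{LP}, the disorder is called \emph{admissible} if, for every $\zeta>0$, one has $\max_k|\xi^k_N|\le N^\zeta$ for all large $N$. This implies $N^i/N\to\lambda^i$, and it holds almost surely for i.i.d.\ frequencies with law $\lambda$.

\begin{theorem}[Lu\c{c}on and Poquet \cite{LP}]\label{th:main}
Let $K>1$. There is $\delta(K)>0$ such that, for each $\delta\in[0,\delta(K)]$, one can find a linear form $b$ on $\bbR^I$ and $\gep_0>0$ with the following property. Let the disorder be admissible, let $p_0\in\cP$ satisfy $\dist_{H^{-1}}(p_0,M)\le\gep_0$, and assume that $\|\mu_{N,0}-p_0\|_{-1}\to0$ in probability. Then there is $\theta_0=\theta_0(p_0)\in\bbT$ such that for all $c,t_f,\gep>0$, with $t_0^N:=cN^{-1/2}\log N$,
\begin{equation}\label{eq:main}
 \bP\Big(\sup_{t\in[t_0^N,t_f]}\big\|\mu_{N,N^{1/2}t}-q_{\theta_0+b(\xi_N)t}\big\|_{-1}\ge\gep\Big)\xrightarrow[N\to\infty]{}0.
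\end{equation}
Moreover, if $\sum_k\xi^k=0$, then
\begin{equation}\label{eq:expansion}
 b(\xi)=\delta\sum_k\xi^k\omega^k+O(\delta^2|\xi|).
\end{equation}
\end{theorem}

The frequencies $\omega^i$ are regarded as fixed. Since only the products $\delta\omega^i$ enter the model, $\delta(K)$ necessarily depends on their size.

\subsubsection{An extension}
It is convenient to treat the approach to $M$ and the motion along $M$ together. We therefore compare $\mu_{N,t}$ with a rotation of $p_t$, starting from time $0$.

\begin{theorem}\label{th:ext}
One can choose $\delta(K)$, $b$ and $\gep_0$ so that \eqref{eq:expansion} holds and so that, for every $p_0\in\cP$ with $\dist_{H^{-1}}(p_0,M)\le\gep_0$:
\begin{enumerate}
\item there is $\theta_0\in\bbT$ such that $\|p_t-q_{\theta_0}\|_{-1}\to0$ as $t\to\infty$;
\item if $\|\mu_{N,0}-p_0\|_{-1}\to0$ in probability and if $T_N\ge1$ satisfies $T_N(1+|\xi_N|^2)/N\to0$, then
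\[
 \sup_{0\le t\le T_N}\big\|\mu_{N,t}-R_{N^{-1/2}b(\xi_N)t}\,p_t\big\|_{-1}\longrightarrow0\quad\text{in probability}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Admissibility with $\zeta=1/8$ allows the choice $T_N=t_fN^{1/2}$ in (2). The supremum in \eqref{eq:main} is at most the supremum in (2) plus $\sup_{s\ge c\log N}\|p_s-q_{\theta_0}\|_{-1}$, and the latter tends to $0$ by (1).
\end{proof}

If $\xi_N$ is bounded, every $T_N=o(N)$ is allowed. For $\delta=0$ this range is optimal, because the phase diffuses at times of order $N$ \cite{BGPo,Dahms}.

\subsection{Links with existing works}
\subsubsection{Earlier proofs}
To our knowledge, the proof in \cite{LP} is the only previous proof of Theorem~\ref{th:main}. It follows the scheme of \cite{BGPo}. Time is cut into order $\sqrt N$ intervals. On each of them the empirical measure is projected on $M$ and a mild equation is written around the projection. This requires the spectral perturbation theory of \cite{GLP}, fractional smoothing bounds for the semigroup and its adjoint, and high moments of a stochastic convolution combined with the Garsia--Rodemich--Rumsey lemma. A separate argument in three stages handles the approach to $M$, and \eqref{eq:expansion} is obtained by expanding $q$ and the spectral projection in $\delta$ and evaluating the resulting integrals.

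None of these steps occurs below, and no result of \cite{LP} is used. On the other hand, we do not recover the rates in $H^{-1}$ which appear in the intermediate propositions of \cite{LP}.

Mild equations or time blocks are also the basis of later work on rotators on graphs \cite{Cop}, on periodic orbits \cite{LP2}, and on confinement near an isolated equilibrium, either stable \cite{CC} or stabilized by a finite-rank feedback \cite{KMP}. By another method, Delarue and Tse \cite{DT} obtain weak error bounds which are uniform in time for rotation-invariant observables of the model without disorder. Such observables do not see the phase.

\subsubsection{Origin of the tools}
The idea of tracking a wave by an ordinary differential equation, which adds a stabilizing rank-one term to the linearization, and of then running a stopped energy estimate, is taken from the work of Stannat \cite{St} and Kr\"uger and Stannat \cite{KS} on reaction--diffusion equations. The weighted scalar product \eqref{eq:star} and the linear stability at $\delta=0$ are due to Bertini, Giacomin and Pakdaman \cite{BGPa}, and were extended to the disordered model in \cite{GLP}. We give a direct proof of the version we need. It\^o calculus for empirical measures in negative Sobolev spaces is classical \cite{FM}. So is the inversion of a generator in order to write a time integral as a martingale plus boundary terms \cite{KV}. Here that device takes the place of the isochron map of \cite{LP2}.

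What we add is the use of a single inverse operator, in \eqref{eq:objects}, to build both the Lyapunov norm and the equation for the phase, together with the derivation of \eqref{eq:expansion} from the stationary equation.

\subsection{Linear stability}\label{sec:lin}
The linearization of \eqref{eq:FP} at $q$ is
\[
 Lu:=\tfrac12u''-\big(u(\delta\omega+J_\lambda q)+qJ_\lambda u\big)' .
\]
Differentiating \eqref{eq:stat} gives $Lq'=0$. We remove this neutral direction as follows. Let $g\propto e^{2Kr_0\cos}$ be the probability density to which all the $q^i$ reduce when $\delta=0$. For $u,v\in H^{-1}$, let $U^i,V^i$ be the primitives of $u^i,v^i$ such that $\int U^i/g=\int V^i/g=0$, and set
\begin{equation}\label{eq:star}
 (u,v)_*:=\langle U,V/g\rangle .
\end{equation}
Since $g$ is bounded above and away from zero, this is an equivalent scalar product on $H^{-1}$. Define
\[
 \ell(u):=-(u,g')_*,\qquad \Lambda u:=Lu+\ell(u)\,q' .
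\]
The normalized primitive of $g'$ is $g-\kappa$, with $\kappa=2\pi/\int g^{-1}$. Hence $\ell(u)=\langle u,f\rangle$, where $f\in C^\infty(\bbT)$ is a primitive of $1-\kappa/g$. In particular $\ell$ is defined and bounded on every $H^s$.

\begin{proposition}\label{prop:lin}
There are $\delta(K),\gamma_0>0$ such that, for all $\delta\in[0,\delta(K)]$,
\begin{equation}\label{eq:coercive}
 (u,\Lambda u)_*\le-\gamma_0\|u\|_0^2,\qquad u\in H^1,
\end{equation}
and $\Lambda:H^{s+2}\to H^s$ is an isomorphism for every $s\in\bbR$.
\end{proposition}

Fix such a $\delta$. The drift of the empirical measure contains second derivatives of Dirac masses, so we work in $H^{-3}$. On this space we define
\begin{equation}\label{eq:objects}
 [u,v]:=(\Lambda^{-1}u,\Lambda^{-1}v)_*,\qquad \nn{u}:=[u,u]^{1/2},\qquad \pp(u):=-\ell(\Lambda^{-1}u).
\end{equation}
The norm $\nn{\cdot}$ is equivalent to $\|\cdot\|_{-3}$, and $\pp$ is a bounded linear form. Applying \eqref{eq:coercive} to $\Lambda^{-1}u$, we find $\gamma>0$ such that
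\begin{equation}\label{eq:key}
 [u,\Lambda u]\le-2\gamma\|u\|_{-2}^2\qquad\text{and}\qquad\pp(\Lambda u)=-\ell(u),\qquad u\in H^{-1}.
\end{equation}
The first relation will control the shape of the empirical measure, and the second its phase. The speed in Theorems~\ref{th:main} and~\ref{th:ext} is
\begin{equation}\label{eq:b}
 b(\xi):=\pp\big(D_\xi(q)\big),\qquad\text{where}\quad D_\xi(m):=-(mJ_\xi m)' .
\end{equation}

\subsection{Dynamics of the empirical measure}\label{sec:frame}
Choose $\alpha\in\bbR$ which minimizes $\|p_0-q_\alpha\|_{-1}$. Define a real phase $\psi_t$ and a remainder $\nu_t$ by
\begin{equation}\label{eq:frame}
 \nu_t:=R_{-\psi_t}\mu_{N,t}-q,\qquad\dot\psi_t=\ell(\nu_t),\qquad\psi_0=\alpha .
\end{equation}
The right-hand side of this differential equation is $\langle\mu_{N,t},f(\cdot-\psi_t)\rangle-\langle q,f\rangle$. It is continuous in $t$ and uniformly Lipschitz in $\psi_t$, so there is a unique solution, which is global and adapted. Let $(\bar\psi_t,\bar\nu_t)$ be the deterministic pair given by \eqref{eq:frame} with $p_t$ in place of $\mu_{N,t}$. We set
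\[
 \eta:=N^{-1/2}\xi_N,\qquad Q(u):=-\big(u(J_\lambda u-\ell(u))\big)',\qquad F(u):=\Lambda u+Q(u).
\]

\begin{proposition}\label{prop:eq}
The following equations hold in $H^{-3}$:
\begin{equation}\label{eq:nu}
 \dd\nu_t=\big(F(\nu_t)+D_\eta(q+\nu_t)\big)\dd t+\dd Z_t,\qquad\dd\bar\nu_t=F(\bar\nu_t)\dd t,
\end{equation}
where $Z^i_t:=-\frac1{N^i}\sum_j\int_0^t\Dirac'_{\varphi^i_j(s)-\psi_s}\dd B^i_j(s)$. Moreover, there is $\rho>0$ such that
\begin{equation}\label{eq:dissip}
 [u-v,F(u)-F(v)]\le-\gamma\|u-v\|_{-2}^2
\end{equation}
for all $u,v\in\cP-q$ with $\nn u\le2\rho$ and $\nn v\le2\rho$.
\end{proposition}

We fix $\gep_0>0$ so small that $\|u\|_{-1}\le\gep_0$ implies $\nn u\le\rho$.

\subsection{Organization of the rest of the paper}
Propositions~\ref{prop:lin} and~\ref{prop:eq} are proved in Sections~\ref{sec:prooflin} and~\ref{sec:proofeq}. In Section~\ref{sec:noise} we deduce from \eqref{eq:dissip} that $\bar\nu$ decays and that $\nu$ stays close to $\bar\nu$. In Section~\ref{sec:phase} we obtain the phase by applying $\pp$ to \eqref{eq:nu}. Section~\ref{sec:drift} contains the proof of \eqref{eq:expansion}.

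Constants never depend on $N$, $t$ or $\gep$. In Sections~\ref{sec:prooflin} and~\ref{sec:drift} they depend only on $K$ and $\max_i|\omega^i|$.

\section{Proof of the linear stability}\label{sec:prooflin}

We begin with some classical properties of $g$.

\begin{lemma}\label{lem:g}
We have $2K\int g\sin^2=1$ and $2K\int g\,(\cos-r_0)^2<1$. Moreover $q^i=g+O(\delta)$, uniformly on $\bbT$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
Since $g'=-2Kr_0\,g\sin$, an integration by parts gives $r_0=\int g\cos=2Kr_0\int g\sin^2$, which is the first claim.

Next, $\int e^{x\cos}=2\pi\sum_{n\ge0}a_n(x)$ with $a_n(x)=(x/2)^{2n}/(n!)^2$, and $\Psi_0$ is the logarithmic derivative of this function. For $x>0$, let $Y$ be a random integer with $\bP(Y=n)\propto a_n(x)$. Termwise differentiation gives
\[
 \frac{\Psi_0(x)}x=\frac12\,\bE\frac1{Y+1},\qquad
 \frac{\mathrm d}{\mathrm dx}\frac{\Psi_0(x)}x=\frac1x\Cov\Big(Y,\frac1{Y+1}\Big)<0 .
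\]
At $x=2Kr_0$ we obtain $\int g\,(\cos-r_0)^2=\partial_x\Psi_0(x)<\Psi_0(x)/x=1/(2K)$.

This also shows that $r\mapsto\Psi_0(2Kr)-r$ has a negative slope at its zero $r_0$. Since $\Psi_\delta=\Psi_0+O(\delta)$ locally uniformly, the intermediate value theorem gives a solution of \eqref{eq:fixed} within $O(\delta)$ of $r_0$. This solution is $r_\delta$, and the last claim follows from the smoothness of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Let $L_0$ and $\Lambda_0$ be the operators for $\delta=0$, and let $u\in H^1$. Since $J*g=g'/(2g)$ and $J=K\cos'$, we have
\[
 L_0u=\tfrac12(gh')',\qquad h:=\frac ug-2K\sum_k\lambda^k\cos*\,u^k .
\]
The normalized primitive of $L_0u$ is $gh'/2$. So $(u,L_0u)_*=\frac12\langle U,h'\rangle=-\frac12\langle u,h\rangle$, that is,
\begin{equation}\label{eq:form}
 -2(u,\Lambda_0u)_*=\cE(u)+2\ell(u)^2,\qquad
 \cE(u):=\langle u,u/g\rangle-2K\langle u,\cos\rangle^2-2K\langle u,\sin\rangle^2 .
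\end{equation}
Equip $H^0$ with the scalar product $\langle u,v/g\rangle$. The linear forms $\langle\cdot,\cos\rangle$ and $\langle\cdot,\sin\rangle$ are represented by the orthogonal vectors $g\,(\cos-r_0)$ and $g\sin$. By Lemma~\ref{lem:g}, the squared norm of the first is less than $1/(2K)$ and that of the second equals $1/(2K)$. Bessel's inequality then gives $\cE(u)\ge0$, with equality only for multiples of $g\sin$, that is, of $g'$. As $\ell(g')=-(g',g')_*\ne0$, the form $\cE+2\ell^2$ is positive definite.

Let $\Pi$ be the orthogonal projection on the span of the three scalar functions which represent $\langle\cdot,\cos\rangle$, $\langle\cdot,\sin\rangle$ and $\ell$. The value of $\cE+2\ell^2$ at $u$ is its value at $\Pi u$ plus the squared norm of $u-\Pi u$. A positive definite form in finite dimension is coercive, so \eqref{eq:form} yields $(u,\Lambda_0u)_*\le-2\gamma_0\|u\|_0^2$ for some $\gamma_0=\gamma_0(K)>0$.

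For $\delta>0$ we write
\[
 (\Lambda-\Lambda_0)u=-\Big(u\big(\delta\omega+J_\lambda(q-g)\big)+(q-g)\big(J_\lambda u-\ell(u)\big)\Big)' .
\]
By Lemma~\ref{lem:g}, $\|(\Lambda-\Lambda_0)u\|_{-1}\le C\delta\|u\|_0$. This proves \eqref{eq:coercive} for small $\delta$.

Finally, $\frac12\partial_\theta^2:H^{s+2}\to H^s$ is an isomorphism. The operator $\Lambda-\frac12\partial_\theta^2$ is bounded from $H^{s+2}$ to $H^{s+1}$, hence compact from $H^{s+2}$ to $H^s$. If $u\in H^{s+2}$ and $\Lambda u=0$, then $u''\in H^{s+1}$. By iteration $u$ is smooth, and \eqref{eq:coercive} gives $u=0$. The Fredholm alternative shows that $\Lambda$ is an isomorphism.
\end{proof}

\section{The equation in the moving frame}\label{sec:proofeq}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
The vector $m_t:=q+\nu_t$ is the empirical measure of the points $x^i_j:=\varphi^i_j-\psi$. Since $N^k/N=\lambda^k+\eta^k$, these points satisfy
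\[
 \dd x^i_j=\big(\delta\omega^i+(J_{\lambda+\eta}m_t)(x^i_j)-\ell(\nu_t)\big)\dd t+\dd B^i_j .
\]
It\^o's formula for each Fourier coefficient gives
\[
 \dd m_t=\Big(\tfrac12m_t''-\big(m_t(\delta\omega+J_\lambda m_t-\ell(\nu_t))\big)'+D_\eta(m_t)\Big)\dd t+\dd Z_t .
\]
A weakly continuous path in $\cP$ is bounded and continuous for $\|\cdot\|_{-1}$. All the integrands are therefore bounded and continuous in $H^{-3}$, and the identity holds in that space. Substituting $m_t=q+\nu_t$ and using \eqref{eq:stat}, we get the first equation in \eqref{eq:nu}. The second one follows from \eqref{eq:FP} in the same way, without $D_\eta$ and $Z$.

The function $J_\lambda v-\ell(v)$ is a linear combination of $1$, $\cos$ and $\sin$ whose coefficients are $O(\|v\|_{-2})$. The same holds for $J_\eta v$, with coefficients $O(|\eta|\,\|v\|_{-2})$. By bilinearity, for $u,v\in\cP-q$,
\begin{gather}
 \nn{Q(u)-Q(v)}\le C\big(\|u\|_{-2}+\|v\|_{-2}\big)\|u-v\|_{-2},\label{eq:Q}\\
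 \nn{D_\eta(q+u)}\le C|\eta|,\qquad\nn{D_\eta(q+u)-D_\eta(q)}\le C|\eta|\,\|u\|_{-2}.\label{eq:D}
\end{gather}
If $\nn u,\nn v\le2\rho$, then $\|u\|_{-2}+\|v\|_{-2}\le C\rho^{1/9}$ by \eqref{eq:interp}. From \eqref{eq:key}, \eqref{eq:Q} and $\nn\cdot\le C\|\cdot\|_{-2}$ we obtain
\[
 [u-v,F(u)-F(v)]\le(-2\gamma+C\rho^{1/9})\|u-v\|_{-2}^2,
\]
which gives \eqref{eq:dissip} for small $\rho$.
\end{proof}

\section{Approaching the manifold and controlling the noise}\label{sec:noise}

\begin{proof}[Proof of Theorem~\ref{th:ext}(1)]
The choice of $\gep_0$ and $\alpha$ gives $\nn{\bar\nu_0}\le\rho$. As long as $\nn{\bar\nu_t}\le2\rho$, inequality \eqref{eq:dissip} with $v=0$ yields
\[
 \frac{\mathrm d}{\mathrm dt}\nn{\bar\nu_t}^2\le-2\gamma\|\bar\nu_t\|_{-2}^2\le-2\gamma_1\nn{\bar\nu_t}^2
\]
for some $\gamma_1>0$. So the level $2\rho$ is never reached, and
\begin{equation}\label{eq:det}
 \nn{\bar\nu_t}\le\rho e^{-\gamma_1t},\qquad\int_0^\infty\|\bar\nu_t\|_{-2}^2\dd t\le\frac{\rho^2}{2\gamma}.
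\end{equation}
In particular the derivative $\ell(\bar\nu_t)$ of $\bar\psi_t$ is integrable, and $\bar\psi_t$ has a limit $\theta_0$. By \eqref{eq:rot} and \eqref{eq:interp}, $p_t=R_{\bar\psi_t}(q+\bar\nu_t)$ converges to $q_{\theta_0}$ for $\|\cdot\|_{-1}$.
\end{proof}

Until the end of Section~\ref{sec:phase} we assume the hypotheses of Theorem~\ref{th:ext}(2). Set
\[
 w_t:=\nu_t-\bar\nu_t,\qquad\sigma_N:=\bE\nn{w_0}^2+T_N\big(|\eta|^2+N^{-1}\big).
\]
The variable $\nn{w_0}$ is bounded and tends to $0$ in probability, so $\sigma_N\to0$. In particular $\eta\to0$, and we take $N$ so large that $N^i\ge\lambda^iN/2$ for all $i$. The martingale $Z$ is then a sum of $N$ integrals against independent Brownian motions, each with an integrand of norm at most $C/N$ in $H^{-3}$.

\begin{proposition}\label{prop:noise}
Let $\gep\in(0,\rho]$ and $\tau:=T_N\wedge\inf\{t\ge0:\nn{w_t}\ge\gep\}$. Then
\begin{equation}\label{eq:energy}
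 \bP\Big(\sup_{t\le T_N}\nn{w_t}\ge\gep\Big)\le\frac{C\sigma_N}{\gep^2},
 \qquad\bE\int_0^\tau\|w_t\|_{-2}^2\dd t\le C\sigma_N .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
We apply It\^o's formula to the squared Hilbert norm $\nn{w_t}^2$. The second-order term is at most $N(C/N)^2\dd t$, so \eqref{eq:nu} gives
\[
 \dd\nn{w_t}^2\le\Big(2[w_t,F(\nu_t)-F(\bar\nu_t)]+2[w_t,D_\eta(q+\nu_t)]+\frac CN\Big)\dd t+2[w_t,\mathrm dZ_t].
\]
For $t<\tau$ we have $\nn{\bar\nu_t}\le\rho$ and $\nn{\nu_t}\le2\rho$. By \eqref{eq:dissip}, the first term is then at most $-2\gamma\|w_t\|_{-2}^2$. By \eqref{eq:D}, the second is at most $C|\eta|\,\|w_t\|_{-2}\le\gamma\|w_t\|_{-2}^2+C'|\eta|^2$. The stochastic integral has bounded integrands, so its value at $\tau$ has mean zero. Therefore
\[
 \bE\nn{w_\tau}^2+\gamma\,\bE\int_0^\tau\|w_t\|_{-2}^2\dd t\le C\sigma_N .
\]
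On the event in \eqref{eq:energy} we have $\nn{w_\tau}\ge\gep$ by continuity, and Markov's inequality ends the proof.
\end{proof}

\section{Dynamics along the manifold $M$}\label{sec:phase}

\begin{proof}[Proof of Theorem~\ref{th:ext}(2)]
Let $\Delta_t:=\psi_t-\bar\psi_t-b(\eta)t$. By \eqref{eq:frame} and \eqref{eq:key},
\[
 \psi_t-\bar\psi_t=\int_0^t\ell(w_s)\dd s=-\int_0^t\pp(\Lambda w_s)\dd s .
\]
We apply $\pp$ to the difference of the two equations \eqref{eq:nu} and recall that $b(\eta)=\pp(D_\eta(q))$. This gives the exact formula
\begin{equation}\label{eq:phase}
 \Delta_t=\pp(w_0-w_t)+\pp(Z_t)+\int_0^t\pp\big(Q(\nu_s)-Q(\bar\nu_s)+D_\eta(q+\nu_s)-D_\eta(q)\big)\dd s .
\end{equation}
We claim that each of the three terms tends to $0$ in probability, uniformly on $[0,T_N]$. For the first one this is Proposition~\ref{prop:noise}. For the second one, Doob's inequality gives
\[
 \bE\sup_{t\le T_N}\pp(Z_t)^2\le CT_N/N\le C\sigma_N.
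\]
By \eqref{eq:Q} and \eqref{eq:D}, the absolute value of the integrand in the third term is at most
\[
 C\big(\|w_s\|_{-2}+|\eta|\big)\big(\|w_s\|_{-2}+\|\bar\nu_s\|_{-2}\big).
\]
Take $\tau$ as in Proposition~\ref{prop:noise}, with $\gep=\rho$. By the Cauchy--Schwarz inequality, \eqref{eq:det}, \eqref{eq:energy} and $T_N|\eta|^2\le\sigma_N$, the integral of this bound over $[0,\tau]$ has expectation at most $C\sqrt{\sigma_N(\sigma_N+1)}$. Since $\bP(\tau<T_N)\to0$, the claim follows.

Finally, $\mu_{N,t}=R_{\psi_t}(q+\nu_t)$ and $R_{b(\eta)t}\,p_t=R_{\psi_t-\Delta_t}(q+\bar\nu_t)$. By \eqref{eq:rot},
\[
 \sup_{t\le T_N}\|\mu_{N,t}-R_{b(\eta)t}\,p_t\|_{-3}\le C\sup_{t\le T_N}\big(\nn{w_t}+|\Delta_t|\big)\longrightarrow0
\]
in probability. Inequality \eqref{eq:interp} gives the same convergence for $\|\cdot\|_{-1}$.
\end{proof}

\section{Expansion of the drift $b$}\label{sec:drift}

It remains to prove \eqref{eq:expansion}. We use three properties of $\pp$.

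\begin{lemma}\label{lem:p}
We have $\pp(q')=-1$. For $u\in H^{-1}$ we have $\pp(Lu)=0$ and $|\pp(u)|\le C\|u\|_{-1}$, with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:p}]
Since $Lq'=0$, we have $\Lambda q'=\ell(q')q'$. Here $q'\ne0$ because $r_\delta>0$, and so $\ell(q')\neq0$ because $\Lambda$ is injective. Applying $\pp$ and \eqref{eq:key} gives $\pp(q')=-1$. It follows that $\pp(Lu)=\pp(\Lambda u)-\ell(u)\pp(q')=0$. Lastly, \eqref{eq:coercive} applied to $v=\Lambda^{-1}u$ gives $\gamma_0\|v\|_0^2\le C\|v\|_0\|u\|_{-1}$, whence $|\pp(u)|=|\ell(v)|\le C\|u\|_{-1}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:expansion}]
Let $\sum_k\xi^k=0$ and $\Omega:=\sum_k\xi^k\omega^k$. Consider the scalar function
\[
 u:=\sum_k\xi^kq^k=\sum_k\xi^k(q^k-g).
\]
It is smooth, it has zero mass, and $J_\lambda u=J*u=J_\xi q$. Summing the components of \eqref{eq:stat} against $\xi$, we obtain
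\[
 \tfrac12u''-(uJ_\lambda q)'=\delta\sum_k\xi^k\omega^k(q^k)' .
\]
By the definitions of $L$ and $D_\xi$, this reads
\[
 Lu=D_\xi(q)+\delta\Omega\,q'+\delta h',\qquad h^i:=\sum_k\xi^k\omega^k(q^k-q^i)-\omega^iu .
\]
Lemma~\ref{lem:g} gives $\|h'\|_{-1}\le\|h\|_0\le C\delta|\xi|$. Applying $\pp$ and Lemma~\ref{lem:p}, we conclude that
\[
 0=b(\xi)-\delta\Omega+O(\delta^2|\xi|).
\]
This completes the proofs of Theorems~\ref{th:ext} and~\ref{th:main}.
\end{proof}

\end{document}
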